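\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\EU}{\mathsf{EU}}
\newcommand{\PEU}{\mathsf{PEU}}
\newcommand{\PGU}{\mathsf{P\Gamma U}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\characteristic}{char}
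\numberwithin{equation}{section}

\title{Isomorphisms of isotropic unitary groups over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the isomorphism problem for isotropic unitary groups over division rings of infinite dimension over their centre. Every isomorphism between two such projective elementary groups is induced by a semisimilitude. There is no restriction on the dimension, the characteristic or the form parameter, and the Witt index may be one.
\end{abstract}

\section{Introduction}

The \emph{elementary unitary group} $\EU(V)$ of an isotropic hermitian or pseudo-quadratic space $V$ over a division ring $D$ is the group generated by its root groups. Its quotient $\PEU(V)$ by the scalars is one of the classical simple groups. The \emph{isomorphism problem}, which goes back to Schreier and van der Waerden, asks whether every isomorphism between classical groups comes from a semilinear map between the underlying spaces. For the groups $\PSL_n(D)$ it has been solved for all $n\geq2$ and all $D$, by V.~Petechuk and independently by H.~Ren, Z.~Wan and X.~Wu; see \cite{Pet93}.

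For unitary groups, the theory of A.~Borel and J.~Tits \cite{BT73} deals with the groups that are algebraic, which requires $D$ to be finite-dimensional over its centre. For general $D$, the known results need further hypotheses. J.~Dieudonn\'e \cite{Die51} and C.~Rickart \cite{Ric51} treated the full unitary group in characteristic not $2$, by means of its involutions. R.~Solazzi \cite{Sol73}, over fields, and D.~Callan \cite{Cal78}, in the noncommutative case, treated groups with enough transvections when the Witt index is at least $3$; see also \cite[Chapter~8]{HO89}. The results of I.~Golubchik and A.~Mikhalev \cite{GM83} and of A.~Ismagilova \cite{Ism06} over associative rings require $2$ to be invertible, together with conditions on the hyperbolic rank or on idempotents. To our knowledge, the problem for $\PEU(V)$ was open in general for Witt index $1$ and $2$.

In this paper, we settle it for every division ring $D$ of infinite dimension over its centre. We show that \emph{every isomorphism from $\PEU(V)$ to a group $\PEU(V')$ is induced by a semisimilitude, and that $\PEU(V)$ is not isomorphic to any group $\PSL_m(D')$} (Theorem~\ref{thm:main}). In particular, the abstract group determines the division ring, the dimension, and the form up to a scalar. We do not consider anisotropic forms.

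Section~\ref{se:2} recalls the root groups, the $\mu$-maps and the Hua maps. In Section~\ref{se:3}, we determine the nilpotent normal subgroups of a point stabilizer, and we show that $\PEU(V)$ is not linear over any field.

The main step is in Section~\ref{se:4}, where we prove that an isomorphism maps point stabilizers to point stabilizers. The difficulty is that the image of a transvection might be transcendental over the centre. We exclude this with a variant of the classical double centralizer method: rational functions of such an element would yield too many elements centralizing a root group.

In the last section, we recover the division ring from the Hua maps. This technique is used for fields in \cite{DW06} and for local rings in \cite{DR15}. When $\dim V=2$, we also need the hermitian ideals of K.~McCrimmon and E.~Zelmanov \cite{MZ88}.

\section{Definitions and basic properties of unitary groups}\label{se:2}

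The material in this section is standard; see \cite[Chapter~8]{Tit74} and \cite[Chapters~5 and~6]{HO89}. Vector spaces are right vector spaces of finite dimension, and maps act on the left.

\subsection{Unitary spaces}

\begin{definition}
Let $D$ be a division ring with centre $K$ and an involution $a\mapsto\bar a$, and write $\tr(a):=a+\bar a$. Let $\Lambda$ be an additive subgroup of $D$ such that
\[ 1\in\Lambda,\qquad \tr(D)\subseteq\Lambda\subseteq\{a\mid\bar a=a\},\qquad \bar d\Lambda d\subseteq\Lambda\ \text{ for all }d\in D. \]
A \emph{unitary space} over $(D,\Lambda)$ is a vector space $V$ over $D$, with a non-degenerate skew-hermitian form $f$ (linear in the second variable) and a map $q\colon V\to D/\Lambda$, such that
\[ q(v+w)=q(v)+q(w)+f(v,w),\qquad q(vd)=\bar d\,q(v)\,d,\qquad f(v,v)=a-\bar a\ \text{ for }a\in q(v). \]
We denote the group of linear maps preserving $f$ and $q$ by $\Un(V)$.
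\end{definition}

If $\Lambda$ consists of all symmetric elements, as it must when $\characteristic D\neq2$, then $q$ is determined by $f$, and $\Un(V)$ is the usual unitary group of a trace-valued form. Over a noncommutative division ring, every non-degenerate trace-valued hermitian form, and every pseudo-quadratic form with non-degenerate associated sesquilinear form, is proportional to one as above.

\begin{definition}
Let $c\in\Lambda^*:=\Lambda\setminus\{0\}$. To \emph{rescale} $V$ by $c$ is to replace the involution by $a\mapsto c\bar ac^{-1}$ and $(\Lambda,f,q)$ by $(c\Lambda,cf,cq)$. This does not change $\Un(V)$. If $V'$ is a unitary space over $(D',\Lambda')$, then a \emph{semisimilitude} $V\to V'$ is a semilinear bijection which, after a rescaling of $V'$, carries the involution and $(\Lambda,f,q)$ to the involution and $(\Lambda',f',q')$.
\end{definition}

A vector $v$ is \emph{singular} if $q(v)=0$. A \emph{point} is a subspace spanned by one non-zero singular vector, and $X$ is the set of points. Two points are \emph{opposite} if they are not perpendicular. We always assume that $V$ is \emph{isotropic}, i.e.\ that $X\neq\emptyset$.

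\begin{lemma}\label{le:points}
The singular vectors span $V$. Any two points $x,w$ have a common opposite point. If $x\neq w$ and $x\perp w$, then some point is perpendicular to $x$ and opposite to $w$.
\end{lemma}
\begin{proof}
Let $w=eD$. If $f(e,v)=1$, then $v+ea$ is singular if and only if $a\in q(v)$. This gives the first claim, and the second when $x=w$. If $x=e'D\neq w$, choose $v$ with $f(e,v)=1$, and with $f(e',v)=1$ for the second claim and $f(e',v)=0$ for the third. Then $(v+ea)D$ is as required for all $a\in q(v)$, with at most one exception.
\end{proof}

\subsection{The root groups}

\begin{definition}
Let $x=eD$ be a point. The \emph{root group} $U_x$ consists of the elements of $\Un(V)$ acting trivially on $x$ and on $x^\perp/x$. It contains the group $Z_x$ of \emph{transvections}
\[ v\mapsto v+es\,f(e,v),\qquad s\in\Lambda. \]
We set $\EU(V):=\langle U_x\mid x\in X\rangle$. This is a normal subgroup of $\Un(V)$, and $G=\PEU(V)$ is its image modulo the scalar maps. We identify each $U_x$ with its image in $G$.
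\end{definition}

\begin{notation}
We fix opposite points $x=e_1D$ and $y=e_2D$ with $f(e_1,e_2)=1$, and we write
\[ V_0:=(x+y)^\perp,\qquad U:=U_x,\qquad Z:=Z_x,\qquad P:=G_x,\qquad H:=G_{x,y}. \]
\end{notation}

The group $U$ consists of the maps $u(v,a)$, with $v\in V_0$ and $a\in q(v)$, given by
\[ e_1\mapsto e_1,\qquad w\mapsto w+e_1f(v,w)\quad(w\in V_0),\qquad e_2\mapsto e_2+v+e_1a, \]
and $Z$ consists of the maps $z(s):=u(0,s)$ with $s\in\Lambda$. We have
\begin{equation}\label{eq:mult}
u(v,a)\,u(w,b)=u\bigl(v+w,\,a+b+f(v,w)\bigr),\qquad [u(v,a),u(w,b)]=z\bigl(\tr f(v,w)\bigr),
\end{equation}
so we can identify $U/Z$ with $V_0$. By rescaling, any given non-trivial element of $Z$ can be made equal to $z(1)$.

Since $U$ is sharply transitive on the points opposite to $x$, we have $P=U\rtimes H$. Each element of $H$ is represented by a map $\ell(d,g)$ which sends $e_1$ to $e_1d$, sends $e_2$ to $e_2\bar d^{-1}$, and restricts to an isometry $g$ of $V_0$. A computation gives
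\begin{equation}\label{eq:conj}
\ell(d,g)\,u(v,a)\,\ell(d,g)^{-1}=u\bigl(g(v)\bar d,\ da\bar d\bigr).
\end{equation}

\begin{proposition}\label{pr:basic}\leavevmode
\begin{enumerate}
\item If $1\neq z\in Z$, then $z$ fixes exactly the points perpendicular to $x$, and $C_G(z)\leq P$.\label{it:cent}
\item $G=\langle U_x,U_y\rangle$.\label{it:gen}
\item $G$ is transitive on $X$, and $P$ is a maximal subgroup with at most three double cosets.\label{it:max}
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item The first statement is clear. Proportional unipotent maps are equal, so an element centralizing $z$ modulo scalars preserves $(z-1)V=x$.
\item This subgroup contains $U_w$ for all $w$ opposite to $x$, and hence for all points opposite to such a $w$. By Lemma~\ref{le:points}, these are all points.
\item Transitivity follows from Lemma~\ref{le:points}. A block containing two opposite points equals $X$, by the argument of \ref{it:gen}. Suppose that a block contains $x$ and a point $w\neq x$ with $w\perp x$. Choose a point $v$ perpendicular to $x$ and opposite to $w$. A non-trivial element of $Z_v$ fixes $x$ and maps $w$ to a point opposite to $w$, so again the block equals $X$. Hence $P$ is maximal.

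Finally, the points $w\neq x$ perpendicular to $x$ are spanned by the vectors $v+e_1c$ with $v\in V_0$ singular and non-zero. If there are any, then $U\cdot\EU(V_0)$ is transitive on them.\qedhere
\end{enumerate}
\end{proof}

\subsection{The $\mu$-maps and the Hua maps}

Let $u=u(v,a)$ with $a\neq0$. Then $uy$ and $u^{-1}y$ are opposite to $y$. Hence there is a unique element $\mu(u)=u'uu''$ in $U_yuU_y$ interchanging $x$ and $y$: we must have $u''x=u^{-1}y$ and $u'uy=x$. It is called the \emph{$\mu$-map} of $u$.

\begin{lemma}\label{le:mu}
For all $w\in V_0$, we have $\mu(u)w=w-va^{-1}f(v,w)$.
\end{lemma}
\begin{proof}
Write $u''w=w+e_2c$. The vector $uu''w=w+e_1f(v,w)+(e_2+v+e_1a)c$ is perpendicular to $uu''x=y$, so $c=-a^{-1}f(v,w)$. Now $u'$ acts trivially on $y^\perp/y$, and $\mu(u)w\in V_0$, so $\mu(u)w=w+vc$.
\end{proof}

For $s\in\Lambda^*$, we set $\mu_s:=\mu(z(s))$, and we define the \emph{Hua map} $h_s:=\mu_s\mu_1^{-1}$. Both are trivial on $V_0$, and with respect to the basis $e_1,e_2$,
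\begin{equation}\label{eq:mu}
\mu_s=\begin{pmatrix}1&0\\-s^{-1}&1\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-s^{-1}&1\end{pmatrix}=\begin{pmatrix}0&s\\-s^{-1}&0\end{pmatrix},\qquad h_s=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:hua}
h_s\,u(v,a)\,h_s^{-1}=u(vs,\,sas).
\end{equation}

\begin{example}
If the Witt index is one, then distinct points are opposite, and $(X,\{U_w\}_{w\in X})$ is a Moufang set. If $\dim V=2$, it is the Moufang set of the Jordan division algebra $\Lambda$, as in \cite{DW06}.
\end{example}

\section{The point stabilizer}\label{se:3}

From now on, we assume that $D$ is \emph{centrally infinite}, i.e.\ that $\dim_KD$ is infinite.

\subsection{Centrally infinite division rings}

We use a theorem of S.~Amitsur \cite{Ami69}: if an algebra with involution over a field satisfies a non-zero polynomial identity in variables $X_i$ and $\bar X_i$, then it satisfies an ordinary polynomial identity. By Kaplansky's theorem, $D$ satisfies no ordinary polynomial identity. The proofs of \ref{it:generate} and \ref{it:fix} below follow familiar arguments of Herstein \cite{Her76} and of Cartan, Brauer and Hua.

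\begin{lemma}\label{le:ring}\leavevmode
\begin{enumerate}
\item No non-zero noncommutative polynomial over the prime field vanishes on $\Lambda$.\label{it:PI}
\item We have $\tr\neq0$, the set $\{s^2\mid s\in\Lambda\}$ is infinite, and $s^2\notin K+Ks$ for some $s\in\Lambda$.\label{it:quad}
\item $\Lambda$ generates $D$ as a ring.\label{it:generate}
\item Let $\Lambda_0\subseteq\Lambda^*$ be non-empty, with $s\Lambda_0s=\Lambda_0$ for all $s\in\Lambda^*$. If $dt\bar d=t$ for all $t\in\Lambda_0$, then $d\in K$ and $d\bar d=1$.\label{it:fix}
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, $[a,b]:=ab-ba$.
\begin{enumerate}
\item Substitute $X_i+\bar X_i$ for $X_i$, and apply Amitsur's theorem.
\item If $\tr=0$, then $D$ is commutative. All powers of an element of $\Lambda$ lie in $\Lambda$, so if there were only finitely many squares, then some $X^{N+1}-X$ with $N>0$ would vanish on $\Lambda$. If always $s^2\in K+Ks$, then $[[X^2,Y],[X,Y]]=[X,[X,Y]^2]$ would vanish on $\Lambda$.
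\item Let $A$ be the subring generated by $\Lambda$. For $s\in\Lambda$ and $d\in D$, we have $[s,d]=\tr(sd)-\tr(d)s\in A$. Hence $[A,D]\subseteq A$, and $[a,b]d=[a,bd]-b[a,d]\in A$ for all $a,b\in A$. By \ref{it:PI}, $A$ is not commutative, so $A=D$.
\item Let $C$ be the centralizer of $\Lambda_0\Lambda_0^{-1}$ in $D$. This division subring contains $d$. It is normalized by $\Lambda^*$, because $s\,t't^{-1}s^{-1}=(st's)(sts)^{-1}$. Let $s\in\Lambda\setminus C$ and $c\in C$, and write $sc=c_1s$ and $(1+s)c=c_2(1+s)$ with $c_1,c_2\in C$. Then $c-c_2=(c_2-c_1)s$, so $c=c_1=c_2$. Thus $\Lambda$ is the union of its subgroups $\Lambda\cap C$ and $\Lambda\cap C_D(C)$, and equals one of them. By \ref{it:generate}, either $C=D$ or $C\subseteq K$.

Suppose that $C=D$, and fix $t\in\Lambda_0$. Then $k_s:=stst^{-1}\in K$ for all $s\in\Lambda^*$, so $tst^{-1}=k_ss^{-1}$. For $s\neq-1$, this gives $1+k_ss^{-1}=k_{1+s}(1+s)^{-1}$. Hence $s^2\in K+Ks$ for all $s\in\Lambda$, contradicting \ref{it:quad}. So $d\in K$, and then $d\bar d=1$.\qedhere
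\end{enumerate}
\end{proof}

By Lemma~\ref{le:ring}\ref{it:quad}, \eqref{eq:mult} and \eqref{eq:hua}, the centre of $U$ is $Z$, and $z(1)$ has infinitely many conjugates in $P$.

\subsection{Nilpotent normal subgroups}

\begin{lemma}\label{le:irr}
The only $P$-invariant subgroups of $U/Z=V_0$ are $0$ and $V_0$.
\end{lemma}
\begin{proof}
Such a subgroup $W$ is a subspace, by \eqref{eq:hua} and Lemma~\ref{le:ring}\ref{it:generate}. Let $0\neq w\in W$. Take any $v\in V_0$ with $f(v,w)\neq0$, and any non-zero $a\in q(v)$. Applying \eqref{eq:conj} and Lemma~\ref{le:mu} to $\mu(u(v,a))\mu_1\in H$, we get $w-va^{-1}f(v,w)\in W$, so $v\in W$. These vectors $v$ span $V_0$.
\end{proof}

\begin{proposition}\label{pr:normal}
Every nilpotent normal subgroup of $P$ lies in $U$, and every abelian normal subgroup of $P$ lies in $Z$. Moreover, $C_G(U)=Z$.
\end{proposition}
\begin{proof}
Let $N$ be a nilpotent normal subgroup. By Fitting's theorem, we may assume that $U\leq N$. Then $Z$ meets the centre of $N$ in a non-trivial normal subgroup of $P$. If $\ell(d,g)$ represents an element of $N\cap H$, then $d\in K$ and $d\bar d=1$, by \eqref{eq:conj} and Lemma~\ref{le:ring}\ref{it:fix}. After multiplying by a scalar, we have $d=1$. If $V_0\neq0$, then $U/Z$ meets the centre of $N/Z$ non-trivially, so it lies in that centre by Lemma~\ref{le:irr}. Hence $g=1$, and $N=U$.

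An abelian normal subgroup $A$ therefore lies in $U$. If $A\not\leq Z$, then $U=AZ$ by Lemma~\ref{le:irr}. This is impossible, as $Z$ is the centre of $U$.

Finally, $C_G(U)\leq P$ by Proposition~\ref{pr:basic}\ref{it:cent}. If $uh$ centralizes $U$, with $u\in U$ and $h\in H$, then $h$ acts trivially on $Z$ and on $U/Z$. As above, $h=1$, and so $u\in Z$.
\end{proof}

\subsection{The group $G$ is not linear}

\begin{proposition}\label{pr:nonlinear}
The group $G$ does not embed in $\GL_N(F)$ for any $N$ and any commutative field $F$.
\end{proposition}
\begin{proof}
Suppose that it does, with $F$ algebraically closed. The group $P$ permutes the finitely many weights of the abelian group $Z$ on $F^N$, so a subgroup $P_0$ of finite index fixes them all. Then $[P_0,Z]$ is unipotent, and it is non-trivial because $z(1)$ has infinitely many conjugates. So the unipotent elements of $Z$ form a non-trivial normal subgroup $Z_1$ of $P$.

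The elements $z-1$ with $z\in Z_1$ generate a nilpotent $F$-algebra $\mathcal N$. Let $j$ be maximal such that $Z_0:=Z_1\cap(1+\mathcal N^j)\neq1$. Then $z\mapsto z-1$ is an injective $P$-equivariant homomorphism from $Z_0$ to the vector space $M:=\mathcal N^j/\mathcal N^{j+1}$. We rescale $V$ so that $z(1)\in Z_0$. For $r>(\dim M)^2$, the alternating sum of all products of $r$ given endomorphisms of $M$ is zero. Applying this to Hua maps and evaluating at $z(1)$, we get
\[ \sum_{\pi\in S_r}\sgn(\pi)\,s_{\pi(1)}\cdots s_{\pi(r)}\,s_{\pi(r)}\cdots s_{\pi(1)}=0\qquad\text{for all }s_1,\dots,s_r\in\Lambda. \]
This contradicts Lemma~\ref{le:ring}\ref{it:PI}.
\end{proof}

\section{Isomorphisms preserve the root groups}\label{se:4}

\begin{notation}\label{no:target}
Let $V'$ be a vector space of dimension $m\geq2$ over a division ring $D'$ with centre $K'$. We consider two cases.
\begin{itemize}
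\item[(U)] $V'$ is an isotropic unitary space, $\Gamma'=\Un(V')$ and $E'=\EU(V')$.
\item[(L)] $\Gamma'=\GL(V')$, and $E'$ is generated by all transvections.
\end{itemize}
In both cases, $E'$ is normal in $\Gamma'$. Let $G'$ be its image modulo scalars, and let $\phi\colon G\to G'$ be an isomorphism. For $A\leq G$, we write $\tilde A$ for the preimage of $\phi(A)$ in $E'$.
\end{notation}

Since $G'$ acts faithfully on $\operatorname{End}_{D'}(V')$ by conjugation, Proposition~\ref{pr:nonlinear} shows that $D'$ is centrally infinite. In case (U), the results of Section~\ref{se:3} therefore apply to $V'$ as well.

\subsection{An invariant subspace}

Let $R$ be the $K'$-subalgebra of $\operatorname{End}_{D'}(V')$ spanned by $\tilde Z$. We will show that $R$ is commutative and not reduced. The argument depends on the characteristic of $D$; nothing is assumed about that of $D'$.

\begin{lemma}\label{le:charp}
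If $\characteristic D=p>0$, then $R$ is commutative and has a non-zero nilpotent element.
\end{lemma}
\begin{proof}
Commutators and $p$-th powers in $\tilde Z$ are scalars. Hence the commutator map on $\tilde Z$ is bimultiplicative, and its values are $p$-th roots of unity in $K'$. Let $\mathcal O$ be the $\tilde P$-conjugacy class of a lift of $\phi(z(1))$. It is infinite, and all its elements have the same $p$-th power. Hence $(ab^{-1})^{p^2}=1$ for all $a,b\in\mathcal O$.

Suppose that $\characteristic D'\neq p$. The centralizer in $\tilde Z$ of a finite subset has finite index, so it contains infinitely many elements $ab^{-1}$ with $a,b\in\mathcal O$. By induction, there is an infinite set of such elements that commute pairwise. Thus $\GL(V')$ has arbitrarily large finite abelian subgroups $Q$ of exponent dividing $p^2$. By Maschke's theorem, however, $V'$ is a direct sum of at most $m$ irreducible $Q$-invariant subspaces, and by Schur's lemma $Q$ induces a cyclic group on each of them. So $|Q|\leq p^{2m}$, a contradiction.

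Hence $\characteristic D'=p$, and $\tilde Z$ is abelian. For distinct $a,b\in\mathcal O$, the element $ab^{-1}-1$ is non-zero and nilpotent.
\end{proof}

In characteristic zero, we need the following variant of the Cayley transform.

\begin{lemma}\label{le:cayley}
Let $a\in\Gamma'$, and let $g$ be a polynomial over the prime field of $D'$ such that $g(a)$ and $g(a^{-1})$ are invertible. Then $g(a)g(a^{-1})^{-1}\in\Gamma'$.
\end{lemma}
\begin{proof}
We may assume that we are in case (U). The maps $g(a)$ and $g(a^{-1})$ commute and are adjoint, so $f'(g(a)v,g(a)w)=f'(g(a^{-1})v,g(a^{-1})w)$. Write $g=\sum c_iT^i$. Modulo $\Lambda'$, we have
\begin{align*}
q'(g(a)v)&=\sum_ic_i^2\,q'(v)+\sum_{i<j}c_ic_j\,f'(a^iv,a^jv),\\
q'(g(a^{-1})v)&=\sum_ic_i^2\,q'(v)+\sum_{i<j}c_ic_j\,f'(a^{-j}v,a^{-i}v),
\end{align*}
where in the second line we have expanded in the reverse order. The two expressions agree, because $a^{i+j}$ preserves $f'$.
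\end{proof}

\begin{lemma}\label{le:char0}
If $\characteristic D=0$, then $R$ is commutative and has a non-zero nilpotent element.
\end{lemma}
\begin{proof}
The group $Z$ is divisible and torsion-free. Choose $n\in\{2,3\}$ non-zero in $D'$, and set $r:=n^2$. By \eqref{eq:hua}, the Hua map $h_n$ raises the elements of $Z$ to the $r$-th power, and those of $U/Z$ to the $n$-th power.

Commutators of lifts define a bimultiplicative map $\chi\colon U\times Z\to K'^*$, which is invariant under $h_n$. On $Z\times Z$ this gives $\chi^{n^4-1}=1$, so $\chi$ is trivial there by divisibility. Hence $\chi$ factors through $U/Z\times Z$, where $\chi^{n^3-1}=1$. So $\chi=1$. In other words, $\tilde Z$ centralizes $\tilde U$, and in particular $R$ is commutative.

Let $h\in E'$ be a lift of $\phi(h_n)$. Then
\begin{equation}\label{eq:power}
hbh^{-1}\in K'^*\,b^r\qquad\text{for all }b\in\tilde Z.
\end{equation}
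Fix a non-scalar $a\in\tilde Z$, and write $hah^{-1}=ca^r$. We claim that $a$ is algebraic over $K'$.

Suppose that it is not. As $g$ runs through the monic irreducible polynomials over the prime field of $D'$, the kernels of the maps $g(a)$ are independent subspaces, so almost all of them are zero. The same holds for $a^{-1}$. We can therefore choose an irreducible $g$ of odd degree at least $3$ such that $g(a)$ and $g(a^{-1})$ are invertible. Consider the rational functions
\[ \rho(T):=g(T)/g(T^{-1}),\qquad \rho_1(T):=\rho(cT^r)/\rho(T). \]
By Lemma~\ref{le:cayley}, $\rho(a)\in\Gamma'$. Since $E'$ is normal in $\Gamma'$, the commutator
\[ b:=h\,\rho(a)\,h^{-1}\rho(a)^{-1}=\rho_1(a) \]
lies in $E'$. It centralizes $\tilde U$, because $a$ does. By Proposition~\ref{pr:normal}, $b\in\tilde Z$. As $a$ is transcendental, \eqref{eq:power} now yields an identity
\[ \rho_1(cT^r)=c'\rho_1(T)^r\qquad\text{with }c'\in K'^*. \]

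For a non-zero $\psi\in K'(T)$, let $\nu(\psi)$ be the number of its zeros and poles other than $0$ and $\infty$ in an algebraic closure, counted without multiplicity. Since $r\neq0$ in $K'$, we have $\nu(\psi(cT^r))=r\,\nu(\psi)$. The last identity gives $r\,\nu(\rho_1)=\nu(\rho_1)$, so $\nu(\rho_1)=0$. The definition of $\rho_1$ then gives $r\,\nu(\rho)=\nu(\rho)$, so $\nu(\rho)=0$. This means that the set of roots of $g$ is closed under inversion. But this set has odd size and contains neither $1$ nor $-1$. This contradiction proves the claim.

Let $\Sigma$ be the set of roots of the minimal polynomial of $a$ over $K'$. Since $a$ is conjugate to $ca^r$, we have $\Sigma=\{c\sigma^r\mid\sigma\in\Sigma\}$. So the finite set $\Sigma\Sigma^{-1}$ is stable under taking $r$-th powers, and consists of roots of unity. Hence the minimal polynomial of some power $a^N$, with $N>0$, has a single root $k$. No positive power of $a$ is scalar, since $Z$ is torsion-free. It follows that $\characteristic K'=0$, that $k\in K'$, and that $a^N-k$ is non-zero and nilpotent.
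\end{proof}

\begin{proposition}\label{pr:W}
The group $\phi(P)$ is the stabilizer in $G'$ of a subspace $W$ with $0\neq W\neq V'$. In case \textnormal{(U)}, we can choose $W$ such that $f'$ and $q'$ vanish on it.
\end{proposition}
\begin{proof}
Let $\mathcal N\neq0$ be the nilradical of $R$. It consists of commuting nilpotent endomorphisms, so $\mathcal N^m=0$. Let $j\geq1$ be maximal with $\mathcal N^j\neq0$, and set $W:=\mathcal N^jV'$. This subspace is non-zero, proper and $\tilde P$-invariant.

In case (U), $R$ and $\mathcal N$ are closed under taking adjoints. As $\mathcal N^{2j}=0$, the form $f'$ vanishes on $W$. Hence $q'$ is additive on $W$, and its kernel $W_1$ is a $\tilde P$-invariant subspace. Suppose that $W_1=0$. Then $q'$ is injective on $W$, so $\tilde P$ fixes every vector of $W$. For $0\neq w\in W$, the function $g\mapsto f'(w,gw)$ on $E'$ is then constant on the double cosets of $\tilde P$, of which there are at most three. Now take a singular vector $v$ with $f'(v,w)\neq0$. On $Z_{vD'}$, the function takes the infinitely many values $f'(w,v)\,s\,f'(v,w)$ with $s\in\Lambda'$. So $W_1\neq0$, and we replace $W$ by $W_1$.

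In both cases some transvection in $E'$ moves $W$. Since $\phi(P)$ is a maximal subgroup, it is the whole stabilizer of $W$.
\end{proof}

\subsection{The invariant subspace is a point}

\begin{proposition}\label{pr:root}
In case \textnormal{(U)}, $W$ is a point $x'$, and $\phi(U)=U_{x'}$ and $\phi(Z)=Z_{x'}$. In case \textnormal{(L)}, we have $m=2$ and $U=Z$, and $\phi(Z)$ is the group of all transvections with centre $W$.
\end{proposition}
\begin{proof}
In case (U), let $A\leq G'$ be generated by the groups $Z_w$, for all points $w\subseteq W$. In case (L), let $A$ be the group of maps acting trivially on $W$ and on $V'/W$. In both cases, $A$ is an abelian normal subgroup of $\phi(P)$, so $A\leq\phi(Z)$ by Proposition~\ref{pr:normal}.
\begin{itemize}
\item[(U)] Suppose that $W$ contains distinct points $w_1$ and $w_2$. By Lemma~\ref{le:points}, some point $v$ is perpendicular to $w_1$ and opposite to $w_2$. Then $Z_v$ centralizes $Z_{w_1}\leq\phi(Z)$ and does not stabilize $W$. This contradicts Proposition~\ref{pr:basic}\ref{it:cent}, so $W$ is a point $x'$. By Proposition~\ref{pr:normal}, $U$ and $U_{x'}$ are the largest nilpotent normal subgroups of $P$ and $\phi(P)$. Their centres are $Z$ and $Z_{x'}$.
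\item[(L)] Choose a basis of $V'$ whose first $r$ vectors span $W$, and let $t_{ij}$ be the elementary matrix with entry $1$ in position $(i,j)$. Let $g\in E'$ interchange the basis vectors $r$ and $r+1$ up to sign, and fix the others. If $m\geq3$, then $t_{1m}\in A$ commutes with $gt_{1m}g^{-1}$. By Proposition~\ref{pr:basic}\ref{it:cent}, the points $x$ and $\phi^{-1}(g)x$ are perpendicular, so $\phi(Z)$ commutes with $g\phi(Z)g^{-1}$. This is false, because these groups contain $t_{r,r+1}$ and $t_{r+1,r}$. So $m=2$. Now $\phi^{-1}(A)\leq Z$ is transitive on $X\setminus\{x\}$. Since $U$ is sharply transitive on the points opposite to $x$, we get $\phi^{-1}(A)=Z=U$.\qedhere
\end{itemize}
\end{proof}

\section{Recovering the division ring and the form}\label{se:5}

\subsection{The map on the centre of a root group}

We keep Notation~\ref{no:target}. In case (L), the points are the one-dimensional subspaces of $V'$, distinct points are opposite, and we put $\Lambda':=D'$.

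By Proposition~\ref{pr:root}, $gx\mapsto\phi(g)W$ is a bijection between the two sets of points, under which the root groups and their centres correspond. By Proposition~\ref{pr:basic}\ref{it:cent}, the images $x'$ and $y'$ of $x$ and $y$ are opposite. We use these two points to introduce coordinates $e_1'$, $e_2'$, $z'(s)$, $\mu'_s$, $h'_s$ and, in case (U), $V_0'$ and $u'(v,a)$. Then
\[ \phi(z(s))=z'(\alpha(s)) \]
for an additive bijection $\alpha\colon\Lambda\to\Lambda'$. By rescaling $V'$ in case (U), and by the choice of $e_1'$ in case (L), we may assume that $\alpha(1)=1$.

\begin{lemma}\label{le:jordan}
For all $s\in\Lambda^*$ and $t\in\Lambda$, we have
\[ \phi(\mu_s)=\mu'_{\alpha(s)},\qquad \phi(h_s)=h'_{\alpha(s)},\qquad \alpha(sts)=\alpha(s)\alpha(t)\alpha(s). \]
\end{lemma}
\begin{proof}
The first identity follows from the uniqueness of the $\mu$-maps, and it implies the second. The formulas \eqref{eq:mu} hold in $G'$ in both cases, so the third follows by conjugating $z(t)$ by $h_s$.
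\end{proof}

When $\dim V=2$, we need to extend $\alpha$ to $D$. The next lemma is an instance of the method of \cite{McC89}, and we include the short proof. It relies on the following result of \cite{MZ88}. Over any field, the free special quadratic Jordan algebra on infinitely many variables has a non-zero ideal $\mathcal H$ which is stable under permutations of the variables, and which contains $p_1\cdots p_r+p_r\cdots p_1$ for all $p_1,\dots,p_r\in\mathcal H$.

\begin{lemma}\label{le:extend}
Let $B$ be a ring with involution, and let $\beta$ be an additive map from $\Lambda$ to the symmetric elements of $B$, with $\beta(1)=1$ and $\beta(sts)=\beta(s)\beta(t)\beta(s)$. Then $\beta$ extends to a ring homomorphism $D\to B$.
\end{lemma}
\begin{proof}
The graph $J\subseteq D\times B$ of $\beta$ is a special Jordan algebra isomorphic to $\Lambda$, so its non-zero elements are invertible. Let $S$ be the subring generated by $J$; it is stable under the involution of $D\times B$. By Lemma~\ref{le:ring}\ref{it:PI}, some $p\in\mathcal H$ takes a non-zero value $t$ on $J$. Every element $s=t(t^{-1}st^{-1})t$ of $J$ is then a value of $pYp\in\mathcal H$, where $Y$ is a new variable. Using disjoint sets of variables, we see that $s_1\cdots s_r+s_r\cdots s_1\in J$ for all $s_i\in J$. Hence $a+\bar a\in J$ for all $a\in S$.

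By Lemma~\ref{le:ring}\ref{it:generate}, the projection $S\to D$ is surjective, and it remains to show that its kernel $I$ is zero. For $i\in I$, we have $i+\bar i\in J\cap I=0$. Applying this to $ia$ gives $ia=\bar ai$ for all $a\in S$, and so
\[ iab=\bar a\bar b\,i=\overline{ba}\,i=iba\qquad\text{for all }a,b\in S. \]
Choose $s,t\in J$ whose images in $D$ do not commute. Then $(st-ts)^2=(stst+tsts)-st^2s-ts^2t$ is a non-zero element of $J$, so it is invertible. Since $i(st-ts)=0$, we get $i=0$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:main}
Let $V$ be an isotropic unitary space over a division ring of infinite dimension over its centre.
\begin{enumerate}
\item If $V'$ is an isotropic unitary space over any division ring, then every isomorphism $\PEU(V)\to\PEU(V')$ is induced by a semisimilitude $V\to V'$.
\item The group $\PEU(V)$ is not isomorphic to $\PSL_m(D')$, for any $m\geq2$ and any division ring $D'$, nor to a linear group over a commutative field.
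\end{enumerate}
\end{theorem}
\begin{proof}
We start with (ii). By Proposition~\ref{pr:nonlinear}, we only have to exclude case (L). Apply Lemma~\ref{le:extend} to $B=D'\times D'^{\,\mathrm{op}}$ with the exchange involution, and to $\beta(s)=(\alpha(s),\alpha(s))$. The first component is a ring homomorphism $D\to D'$ extending $\alpha$. It is injective, and it already maps $\Lambda$ onto $D'$. Hence $D=\Lambda$, so the involution is trivial and $D$ is commutative, a contradiction.

Now assume that we are in case (U). The isomorphism $\phi$ induces an additive bijection $\lambda$ from $V_0=U/Z$ to $V_0'$. By Lemma~\ref{le:jordan} and \eqref{eq:hua}, we have $\lambda(vs)=\lambda(v)\alpha(s)$ for all $s\in\Lambda$. We claim that $\alpha$ extends to a ring homomorphism $\theta\colon D\to D'$ for which $\lambda$ is semilinear. If $V_0=0$, this is Lemma~\ref{le:extend}. If $V_0\neq0$, consider the elements $d\in D$ for which there is a $\theta(d)\in D'$, necessarily unique, with $\lambda(vd)=\lambda(v)\theta(d)$ for all $v$. They form a subring containing $\Lambda$, on which $\theta$ is a homomorphism, and the claim follows from Lemma~\ref{le:ring}\ref{it:generate}.

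Since $\Lambda$ and $\Lambda'$ generate $D$ and $D'$, the map $\theta$ is an isomorphism that respects the involutions. We identify $(D,\Lambda,V_0,e_1,e_2)$ with $(D',\Lambda',V_0',e_1',e_2')$ by means of $\theta$ and $\lambda$. It remains to show that $f=f'$ and $q=q'$ on $V_0$, and that $\phi$ is the identity.

By \eqref{eq:mult}, we have $\tr f(v,w)=\tr f'(v,w)$ for all $v,w\in V_0$. Replacing $w$ by $wd$, we get
\[ \tr\bigl((f(v,w)-f'(v,w))\,d\bigr)=0\qquad\text{for all }d\in D. \]
Since $\tr\neq0$, it follows that $f=f'$.

As $\phi$ is the identity on $Z$ and on $U/Z$, there is a map $\kappa\colon V_0\to D$ such that
\[ \phi(u(v,a))=u'(v,\,a+\kappa(v))\qquad\text{for all }v\in V_0\text{ and }a\in q(v). \]
It is additive by \eqref{eq:mult}, and $\kappa(vs)=s\kappa(v)s$ for all $s\in\Lambda$ by \eqref{eq:hua}. Expanding $\kappa(v(1+s))$ in two ways gives $s\kappa(v)+\kappa(v)s=0$. For $s=1$, this says that $2\kappa(v)=0$. So $\kappa(v)$ commutes with $\Lambda$, and $\kappa(V_0)\subseteq K$. But then $s^2\kappa(v)=\kappa(vs)\in K$ for all $s\in\Lambda$, and Lemma~\ref{le:ring}\ref{it:quad} forces $\kappa=0$.

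Hence $q=q'$, and $\phi$ is the identity on $U$. It also fixes $\mu_1$, by Lemma~\ref{le:jordan}. Since $G=\langle U,\mu_1\rangle$ by Proposition~\ref{pr:basic}\ref{it:gen}, we conclude that $\phi$ is the identity.
\end{proof}

Let $\PGU(V)$ be the group of collineations of the projective space of $V$ induced by semisimilitudes. We recall that $\PEU(V)$ is simple; see \cite[Chapter~6]{HO89}.

\begin{corollary}
Let $V$ and $V'$ be isotropic unitary spaces over centrally infinite division rings, and let $\PEU(V)\leq A\leq\PGU(V)$ and $\PEU(V')\leq A'\leq\PGU(V')$. Then every isomorphism $A\to A'$ is induced by a semisimilitude. In particular, $\operatorname{Aut}(\PEU(V))=\PGU(V)$.
\end{corollary}
\begin{proof}
An element of $\PGU(V)$ centralizing $G$ fixes $x$ and $y$. We represent it by a $\theta$-semilinear map $g$ with $ge_1=e_1$ and $ge_2=e_2d$. As $U$ is unipotent, $g$ commutes with $U$ as a map on $V$. Commutation with $z(s)$ gives $\theta(s)=sd$ for all $s\in\Lambda$, so $d=1$ and $\theta$ is trivial. Commutation with $u(v,a)$ then gives $gv=v$. Hence $G$ has trivial centralizer in $\PGU(V)$.

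It follows that $G$ is the unique minimal normal subgroup of $A$, and likewise for $A'$. An isomorphism $A\to A'$ therefore restricts to an isomorphism $\PEU(V)\to\PEU(V')$, and it is determined by this restriction. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The hypothesis on $D$ cannot be dropped. Let $D$ be a quaternion division algebra over $K$ with its standard involution, let $\Lambda=K$ and let $\dim V=2$. Then $\PEU(V)\cong\PSL_2(K)$, so the group does not determine $D$.
\end{remark}

\end{document}
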